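# A short proof of the existence of skew cell modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bowman and Enyang proved that, for a tower of diagram algebras, the paths between two vertices of the branching graph index an integral basis of a module, the skew cell module. We prove this theorem by one dimension count and Schur's lemma. The proof uses no Jucys–Murphy elements, no seminormal basis and no ordering of tableaux. It also shows that the layers of a restricted cell module are tensor products over the ground ring itself.

## 1. Introduction

### Previous results

Integral skew Specht modules for the symmetric groups are classical; see James and Peel [JP]. Bowman and Enyang [BE] constructed their analogues for towers of diagram algebras, such as the Brauer, Birman–Murakami–Wenzl, Temperley–Lieb and partition algebras. Their main theorem [BE, Theorem 4.2] says that certain Murphy basis vectors, indexed by skew tableaux, span a module for the second factor of a Young subalgebra. They deduce that this module computes restriction multiplicities [BE, Theorem 4.4].

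I know of two earlier proofs in this generality.

1. The proof in [BE] first obtains a triangular restriction rule by two inductions (Lemma 2.3 and Proposition 2.6). It deduces that the Jucys–Murphy elements act triangularly and invokes the theory of seminormal forms (Section 3, building on [GG] and [M]). A third induction gives a filtration for the Young subalgebra (Lemma 4.1). The skew module is then cut out by the seminormal idempotent of a maximal tableau, and its basis is recovered by inverting a unitriangular matrix.

2. Bowman, Enyang and Goodman [BEG] give the simpler of the two treatments. They replace Jucys–Murphy elements by Gelfand–Zeitlin idempotents, construct a seminormal basis, and prove that its transition matrix to the Murphy basis is unitriangular for the dominance order on tableaux. As they explain in [BEG, §2.2], this triangularity leads to their restriction results and to the skew modules.

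### What is new

The proof below removes the seminormal theory and the triangularity theorems altogether. It works at a single level of the tower and has three steps.

1. A dimension count identifies each term of the filtration as the set of vectors fixed by an idempotent.
2. The error term in the restriction rule is visibly fixed by that idempotent, so it vanishes in the relevant layer. The layer is therefore a *direct sum* of copies of one cell module, in the Murphy basis itself.
3. Schur's lemma gives the action on the multiplicity space.

Step 2 is the source of the saving. In [BE] the layer is shown only to be filtered, over the ground ring, by copies of the cell module. The seminormal idempotent and the change of basis are used to handle off-diagonal terms, which turn out to be zero.

The idea of applying the identity element of a cell ideal to a factorised Murphy element comes from [BE, Lemma 2.3] and [BEG, §3.2]. For principal upper sets, the identity in Step 1 appears in the proof of [BE, Lemma 4.1]. There it is reached, by a comparison of dimensions, only after the machinery above has been built. Here it is proved directly at the outset.

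The conclusion is also stronger than that of [BE]. Jucys–Murphy elements need not exist, the initial tableau need not be maximal, the whole centraliser acts, and the tensor decomposition is integral. My claim of novelty concerns the proof. I have not checked these refinements against the final sections of [BEG], and claim no priority for them over that paper.

## 2. Setting and statement

Let $R$ be an integral domain with field of fractions $F$. Modules are right modules. We write $X_F=X\otimes_R F$, and regard a free $R$-module $X$ as a subset of $X_F$.

Let $R=A_0\subseteq A_1\subseteq\cdots$ be cellular $R$-algebras [GL] with a common identity. Write $(\widehat A_k,\unrhd)$ for the poset of $A_k$, and $\Delta_k(\lambda)$ for its cell modules.

If $\Gamma\subseteq\widehat A_k$ is upward closed, the cellular basis elements with label in $\Gamma$ span a two-sided ideal $A_k^\Gamma$. The superscripts $\unrhd\lambda$ and $\rhd\lambda$ refer to the sets $\{\mu:\mu\unrhd\lambda\}$ and $\{\mu:\mu\rhd\lambda\}$.

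We use only the following three properties of the tower.

**(A1) Generic semisimplicity.** Each $(A_k)_F$ is semisimple.

**(A2) Branching.** The restriction of $\Delta_{k+1}(\mu)$ to $A_k$ has a filtration by cell modules in which each $\Delta_k(\lambda)$ occurs at most once. The branching graph has an edge $\lambda\to\mu$ when it occurs.

Let $\mathrm{Std}_k(\lambda)$ be the set of paths from the unique vertex at level $0$ to $\lambda\in\widehat A_k$. For $\nu\in\widehat A_r$, let $\mathrm{Std}(\nu\setminus\lambda)$ be the set of paths from $\lambda$ to $\nu$. These are the *tableaux* and *skew tableaux*. Write $t(i)$ for the vertex of a path $t$ at level $i$, and $pq$ for the path $p$ followed by $q$.

**(A3) Murphy basis.** Each edge from level $k$ to level $k+1$ carries an element $u_{\lambda\to\mu}\in A_{k+1}$. Let $u_t$ be the product of these elements along a path $t$, written from right to left, so that
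$$u_{pq}=u_q\,u_p .$$
For $p\in\mathrm{Std}_k(\lambda)$ we have $u_p\in A_k^{\unrhd\lambda}$. The cosets
$$m_p=u_p+A_k^{\rhd\lambda}\qquad(p\in\mathrm{Std}_k(\lambda))$$
form an $R$-basis of a submodule of $A_k/A_k^{\rhd\lambda}$ isomorphic to $\Delta_k(\lambda)$. We identify $\Delta_k(\lambda)$ with this submodule.

These properties are part of the standing framework of both earlier proofs, and (A3) describes the vectors in terms of which the theorem is stated.

- In [BE] they are recalled from Enyang and Goodman [EG] in Section 1. See Theorem 1.16 and Definitions 1.6–1.8 there for (A1) and (A2), and Theorem 1.10 and Remark 1.11 for (A3).
- In [BEG, §2.2], (A1) and (A2) follow from axioms (D4) and (D5). Property (A3) is the form of the Murphy basis obtained by iterating axiom (D6). Our $u_t$ is written $u_t^*$ there.

Beyond elementary facts about semisimple algebras, we quote one result: *the cell modules of a semisimple cellular algebra over a field are absolutely irreducible* [GL, Proposition 3.2 and Theorem 3.8]. By Schur's lemma, every endomorphism of $\Delta_k(\lambda)_F$ is therefore a scalar. A scalar that preserves a nonzero free $R$-module lies in $R$. Thus
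$$\operatorname{End}_{(A_k)_F}\bigl(\Delta_k(\lambda)_F\bigr)=F,\qquad \operatorname{End}_{A_k}\bigl(\Delta_k(\lambda)\bigr)=R. \tag{1}$$

Now fix $0\le k\le r$, $\lambda\in\widehat A_k$ and $\nu\in\widehat A_r$. Let $C$ be the centraliser of $A_k$ in $A_r$. Put $V=\Delta_r(\nu)$, and for upward closed $\Gamma\subseteq\widehat A_k$ put
$$V^\Gamma=\operatorname{Span}_R\{m_t: t\in\mathrm{Std}_r(\nu),\ t(k)\in\Gamma\}.$$
The *layer* $Q=V^{\unrhd\lambda}/V^{\rhd\lambda}$ is a free $R$-module with basis
$$[p,q]=m_{pq}+V^{\rhd\lambda},\qquad p\in\mathrm{Std}_k(\lambda),\quad q\in\mathrm{Std}(\nu\setminus\lambda).$$

**Theorem.** Assume (A1)–(A3).

**(a)** Each $V^\Gamma$ is stable under $A_k$ and $C$. Hence $Q$ is an $A_k\otimes_R C$-module.

**(b)** For every $p\in\mathrm{Std}_k(\lambda)$, the vectors $[p,q]$ with $q\in\mathrm{Std}(\nu\setminus\lambda)$ form an $R$-basis of a $C$-submodule of $Q$. The matrices of the action in this basis do not depend on $p$. Call this module the *skew cell module* $\Delta(\nu\setminus\lambda)$, and write $(w_q)$ for its basis.

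**(c)** The map $m_p\otimes w_q\mapsto[p,q]$ is an isomorphism of $A_k\otimes_R C$-modules
$$\Delta_k(\lambda)\otimes_R\Delta(\nu\setminus\lambda)\;\cong\;Q .$$

**(d)** For every subalgebra $D\subseteq C$ and every $D_F$-module $X$,
$$\operatorname{Hom}_{(A_k\otimes D)_F}\bigl(\Delta_k(\lambda)_F\otimes_F X,\ \Delta_r(\nu)_F\bigr)\;\cong\;\operatorname{Hom}_{D_F}\bigl(X,\ \Delta(\nu\setminus\lambda)_F\bigr).$$

**Relation to the statements in [BE].** Put $s=r-k$. In [BE], the algebra $A_s$ acts as the second factor of the Young subalgebra $A_{r-s}\times A_s\subseteq A_r$. The two factors commute, so this copy of $A_s$ lies in $C$.

The space denoted $A_{s,r}^{\rhd\nu\setminus\lambda}$ in [BE] is the preimage of $V^{\rhd\lambda}$ under $A_r\to A_r/A_r^{\rhd\nu}$. Hence
$$[p,q]=u_qu_p+A_{s,r}^{\rhd\nu\setminus\lambda}.$$
Their main theorem, Theorem 4.2, is therefore part (b) with $p$ a maximal tableau and the action restricted to $A_s$. Part (a) gives their Lemma 4.1. Part (d), with $D=A_s$ and $X=\Delta_s(\mu)_F$, is their Theorem 4.4.

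## 3. Proof

For upward closed $\Gamma\subseteq\widehat A_k$, the ideal $(A_k^\Gamma)_F$ of the semisimple algebra $(A_k)_F$ has an identity element $e_\Gamma$. It is a central idempotent of $(A_k)_F$. It acts by right multiplication on $(A_r/A_r^{\rhd\nu})_F$ and on the submodule $V_F$.

### Step 1. The dimension count

**Lemma.** The vectors $m_t$ with $t(k)\in\Gamma$ form an $F$-basis of $V_F\,e_\Gamma$. Consequently
$$V^\Gamma=\{v\in V: v\,e_\Gamma=v\}. \tag{2}$$

*Proof.* Suppose $t(k)\in\Gamma$, and split $t=pq$ at level $k$. Then $u_p\in A_k^\Gamma$, so
$$u_te_\Gamma=u_qu_pe_\Gamma=u_qu_p=u_t .$$
The vectors in question are thus linearly independent elements of $V_Fe_\Gamma$. It remains to count dimensions.

If $\mu\in\Gamma$, then $e_\Gamma$ acts on $\Delta_k(\mu)_F$ as $1$, because $A_k^{\unrhd\mu}\subseteq A_k^\Gamma$. If $\mu\notin\Gamma$, it acts as $0$, because
$$A_k^{\unrhd\mu}A_k^\Gamma\subseteq A_k^{\unrhd\mu}\cap A_k^\Gamma\subseteq A_k^{\rhd\mu}.$$
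Iterating (A2) gives an $A_k$-filtration of $V$ by cell modules in which $\Delta_k(\mu)$ occurs $|\mathrm{Std}(\nu\setminus\mu)|$ times. The rank of an idempotent is additive along a filtration, so
$$\dim_F V_Fe_\Gamma=\sum_{\mu\in\Gamma}|\mathrm{Std}_k(\mu)|\cdot|\mathrm{Std}(\nu\setminus\mu)|.$$
This is exactly the number of $t\in\mathrm{Std}_r(\nu)$ with $t(k)\in\Gamma$, which proves the first assertion.

It follows that a vector $\sum_t\alpha_tm_t\in V$, with $\alpha_t\in R$, is fixed by $e_\Gamma$ if and only if $\alpha_t=0$ whenever $t(k)\notin\Gamma$. This is (2). ∎

Both $A_k$ and $C$ preserve $V$ and commute with $e_\Gamma$. So (2) proves (a).

### Step 2. The layer is a direct sum

Let $a\in A_k$ and $p\in\mathrm{Std}_k(\lambda)$. Write $m_pa=\sum_{p'}\rho_{pp'}(a)\,m_{p'}$ in $\Delta_k(\lambda)$. This means that
$$y:=u_pa-\sum_{p'}\rho_{pp'}(a)\,u_{p'}\ \in\ A_k^{\rhd\lambda}.$$
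For $q\in\mathrm{Std}(\nu\setminus\lambda)$, multiply on the left by $u_q$ and reduce modulo $A_r^{\rhd\nu}$:
$$v:=m_{pq}\,a-\sum_{p'}\rho_{pp'}(a)\,m_{p'q}\;=\;u_q\,y+A_r^{\rhd\nu}. \tag{3}$$
The first expression shows that $v\in V$. The second shows that $ve_{\rhd\lambda}=v$, since $ye_{\rhd\lambda}=y$. By (2), $v\in V^{\rhd\lambda}$. Therefore
$$[p,q]\,a=\sum_{p'}\rho_{pp'}(a)\,[p',q]. \tag{4}$$
So $Q$, as an $A_k$-module, is a direct sum of copies of $\Delta_k(\lambda)$ indexed by $q\in\mathrm{Std}(\nu\setminus\lambda)$. The $q$-th copy is embedded by $m_p\mapsto[p,q]$.

### Step 3. Schur's lemma

An element $c\in C$ acts on $Q$ as an $A_k$-endomorphism. By (1), its component from the $q$-th copy of $\Delta_k(\lambda)$ to the $q'$-th copy is a scalar $\sigma_{qq'}(c)\in R$. That is, for every $p$,
$$[p,q]\,c=\sum_{q'}\sigma_{qq'}(c)\,[p,q']. \tag{5}$$
Equation (5) is (b), and equations (4) and (5) together are (c). In particular, the main theorem of [BE] is proved.

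### The multiplicity formula

To prove (d), put $z=e_{\unrhd\lambda}-e_{\rhd\lambda}$. This is a central idempotent of $(A_k)_F$ that acts as $1$ on $\Delta_k(\lambda)_F$. Hence every $(A_k)_F$-homomorphism $\Delta_k(\lambda)_F\otimes_F X\to V_F$ has its image in $V_Fz$.

By the Lemma and (c), there are isomorphisms of $(A_k\otimes C)_F$-modules
$$V_Fz\;\cong\;V_Fe_{\unrhd\lambda}/V_Fe_{\rhd\lambda}\;\cong\;Q_F\;\cong\;\Delta_k(\lambda)_F\otimes_F\Delta(\nu\setminus\lambda)_F .$$
By (1), the $(A_k)_F$-homomorphisms from $\Delta_k(\lambda)_F\otimes_F X$ to this module are exactly the maps $1\otimes f$ with $f:X\to\Delta(\nu\setminus\lambda)_F$ linear. Such a map commutes with $D$ if and only if $f$ does. This proves (d). ∎

## 4. Consequences

Nothing in this section is needed for the proof above.

**The triangular restriction rule.** The rule [BE, Proposition 2.6], on which the original proof rests, now follows at once.

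**Corollary.** Let $t=pq\in\mathrm{Std}_r(\nu)$ be split at level $k$, and let $a\in A_k$. Then
$$m_ta-\sum_{p'}\rho_{pp'}(a)\,m_{p'q}$$
is an $R$-linear combination of vectors $m_{t'}$ such that $t'(k)\rhd t(k)$ and $t'(i)\unrhd t(i)$ for all $k\le i\le r$.

*Proof.* This is the vector $v$ of (3), with $\lambda=t(k)$, and Step 2 gives the condition at level $k$. Let $k\le i\le r$. By part (a) at level $i$, the span of the $m_{t'}$ with $t'(i)\unrhd t(i)$ is stable under $A_i\supseteq A_k$. It contains $m_{pq}$ and every $m_{p'q}$, so it contains $v$. Since the expansion of $v$ in the Murphy basis is unique, all these conditions hold simultaneously. ∎

**A filtration of the restricted module.** List $\widehat A_k$ as $\lambda_1,\lambda_2,\dots$ so that each $\Gamma_i=\{\lambda_1,\dots,\lambda_i\}$ is upward closed. Comparing bases gives
$$V^{\Gamma_i}=V^{\Gamma_{i-1}}+V^{\unrhd\lambda_i},\qquad V^{\Gamma_{i-1}}\cap V^{\unrhd\lambda_i}=V^{\rhd\lambda_i}.$$
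By (a) and (c), the $V^{\Gamma_i}$ form an $A_k\otimes C$-filtration of $\Delta_r(\nu)$ with factors $\Delta_k(\lambda_i)\otimes_R\Delta(\nu\setminus\lambda_i)$. For symmetric groups, filtrations of this kind go back to [JP].

**Other ground rings.** The proof of the Theorem uses semisimplicity only for the single algebra $(A_k)_F$. Parts (a)–(c) are statements about structure constants in $R$-bases. They therefore persist under base change to any commutative $R$-algebra, whether or not the specialised algebras are semisimple.
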